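\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{informal}{Main Theorem (informal)}
\newtheorem*{corollary}{Corollary}

\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\vmax}{v_{\max}}

\begin{document}

\title{Algorithms as Truthful Mechanisms:\\
A Black-Box Reduction for Multi-Parameter Packing Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can every approximation algorithm be turned into a truthful mechanism with a comparable guarantee? When bidders have several private values and there is no prior distribution, the known reductions apply only to particular kinds of algorithms, such as LP rounding or approximation schemes. We show that for packing problems with explicit bids, and up to polylogarithmic factors, the kind of algorithm does not matter.

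Consider $n$ bidders with private values for $m$ options in total, under an arbitrary downward-closed feasibility constraint. We turn any $\alpha$-approximation algorithm into a universally truthful posted-price mechanism with approximation ratio $O(\alpha\log^2 m\log n)$. The mechanism calls the algorithm once and makes at most $m$ feasibility tests. If feasibility cannot be tested, polynomially many calls to the algorithm still give a truthful-in-expectation mechanism with ratio $O(\alpha^2\log^4 m\log n)$.

Both mechanisms can be converted into pay-your-bid mechanisms, at a further loss that is logarithmic in the range of the values. This bounds the Price of Anarchy under arbitrarily correlated priors without requiring a greedy algorithm, a smooth relaxation or an oblivious rounding scheme. The bound is polylogarithmic even for some problems on which smoothness arguments cannot give better than $\Omega(\sqrt n)$.
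\end{abstract}

\section{Introduction}

An algorithm designer is handed the input. A mechanism designer has to obtain it from bidders who care about the output. If the optimization problem can be solved exactly, the VCG mechanism removes the difference between the two tasks. Much of algorithmic mechanism design asks how large the difference becomes when the problem can only be approximated.

Ideally, there would be a reduction that takes any approximation algorithm and returns a mechanism of similar quality. Every algorithmic advance would then carry over to strategic settings, whatever technique produced it. For multi-parameter bidders and without priors, the available results instead treat one technique at a time. Lavi and Swamy~\cite{LS} obtain truthfulness in expectation from algorithms that bound an integrality gap, and Dughmi and Roughgarden~\cite{DR} obtain it from fully polynomial approximation schemes. For pay-your-bid mechanisms, Lucier and Borodin~\cite{LB} bound the Price of Anarchy of greedy algorithms. D\"utting, Kesselheim and Tardos~\cite{DKT}, whose paper is our starting point, do so for oblivious rounding of smooth relaxations. They name a reduction for all algorithms as the larger goal.

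Two kinds of impossibility results limit such a reduction. One exploits feasibility constraints that are not downward closed~\cite{CIL,PS}. The other exploits valuations that implicitly describe exponentially many bundles~\cite{PSS,Dob,DV}. Neither covers packing problems in which bidders list the alternatives that they want. This class contains packing integer programs, generalized assignment, and combinatorial auctions with XOR bids under any additional downward-closed constraint. We give a general reduction for the whole class.

\subsection{Our Contributions}

In our model each of $n$ bidders has a set of \emph{options}, with a private value for each, and can receive at most one of them. There are $m$ options in total. The only assumption on the feasible sets of options is that they are closed under taking subsets.

If every bidder has one option, a logarithmic loss is easy to achieve: post a random price and run the algorithm, with equal weights, on the bidders who accept (cf.~\cite{BLP}). With several options this is not truthful. A bidder may conceal an acceptable option so that the algorithm gives her a better one. Restricting every bidder to one random option restores truthfulness, but it loses a factor equal to the number of options per bidder. We reduce this dependence from linear to polylogarithmic.

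\subsubsection{Main Result}

\begin{informal}
Given an $\alpha$-approximation algorithm for a packing problem and a feasibility test, one can construct in polynomial time a universally truthful mechanism with approximation ratio $O(\alpha\log^2 m\log n)$.
\end{informal}

\begin{corollary}
For every packing problem with explicit bids and a polynomial-time feasibility test, the best ratios of polynomial-time algorithms and of polynomial-time universally truthful mechanisms differ by a factor of $O(\log^3 m)$.
\end{corollary}

We call the mechanism \emph{reserve-and-release}. It runs the algorithm on the bids of a random half of the bidders and reserves a small random part of the resulting solution. The other bidders then arrive in random order. Each may buy, at a common price, any option that is compatible with the earlier sales and the current reservations. Meanwhile the reservations are released one at a time. They are never sold. Their purpose is to keep early buyers from blocking the later ones.

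\subsubsection{Further Results}

\paragraph{Unknown Feasibility Constraints.}
In the black-box model of Chawla et al.~\cite{CIL}, the mechanism learns about feasibility only from the outputs of the algorithm. This is also the relevant model when testing feasibility is itself hard, as in routing. Theorem~\ref{thm:blind} gives a truthful-in-expectation mechanism with ratio $O(\alpha^2\log^4 m\log n)$ in this model. Truthfulness is exact.

\paragraph{Pay-Your-Bid Mechanisms.}
Suppose that the nonzero values lie in $[1,H]$. Theorem~\ref{thm:pyb} converts either mechanism into one that charges the winners their bids, at a further loss of $O(\log H)$. Given a feasibility test, every $\alpha$-approximation algorithm thus yields a pay-your-bid mechanism with Price of Anarchy $O(\alpha\log^2 m\log n\log H)$. The bound holds whenever bidders avoid strictly dominated bids.

\subsection{Related Work}

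The truthful reductions of Lavi and Swamy~\cite{LS}, Briest et al.~\cite{BKV} and Dughmi and Roughgarden~\cite{DR}, and the convex rounding framework of Dughmi et al.~\cite{DRY}, lose little or nothing in the approximation ratio. In exchange they require a specific kind of algorithm. Reductions for arbitrary algorithms are known for single-value bidders~\cite{BLP}, for symmetric single-parameter problems~\cite{HWZ}, and for downward-closed single-parameter problems with restricted sets of values~\cite{Suk}. We are not aware of an earlier prior-free truthful reduction with polylogarithmic loss that allows both arbitrary algorithms and multi-parameter bidders.

Bayesian reductions~\cite{HL,HKM,BH,DHKN} preserve welfare almost exactly. They need independent priors and provide only Bayesian incentive compatibility. In the multi-parameter case their running time depends on the size of the type space~\cite{GLT}. Ours is polynomial in the number of options.

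For the four problems analyzed in~\cite{DKT}, the bounds given there are often constant and then better than ours. They also cover coarse correlated equilibria, which our pay-your-bid bound does not. On the other hand, they rest on smoothness~\cite{ST}, whose reach in single-parameter settings was characterized by D\"utting and Kesselheim~\cite{DK}. Proposition~\ref{prop:smooth}, in the spirit of that work, shows that smoothness cannot give a reduction of our generality.

Technically, the closest work is Rubinstein's secretary algorithm for downward-closed constraints~\cite{Rub} (see~\cite{Zha} for recent bounds). It also discards a sample gradually while accepting new elements, and its analysis also takes a union bound over the small sets that might be accepted. We take both ideas from there. However, that algorithm must decide whether a single element increases a constrained optimum. This calls for exact optimization, with which VCG would already solve our problem. Our main step is to replace these decisions by feasibility tests against a short random sample of one approximate solution.

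Setting prices from a random sample of the bidders is standard~\cite{DNS,BBHM}. Our arguments that a short description generalizes beyond the sample follow the sample compression principle~\cite{LW}.

\section{Preliminaries}

\paragraph{Algorithm Design Basics.}
There are $n\ge2$ bidders. Bidder $i$ owns a nonempty set $E_i$ of options. These sets are disjoint, their union is $E$, and we write $m=|E|$ and $\ell=\lceil\log_2 m\rceil$. A \emph{packing problem} is given by a downward-closed family $\F\subseteq 2^E$ of feasible sets, each containing at most one option per bidder. We delete options that are infeasible on their own. For values $v\in\mathbb{R}_{\ge0}^E$, let $\OPT(v)=\max_{S\in\F}\sum_{e\in S}v_e$ and $\vmax=\max_e v_e$.

An $\alpha$-approximation algorithm $A$ maps every $v$ to a feasible set of value at least $\OPT(v)/\alpha$. We may assume that its output contains no option of value zero. We may also assume that $\alpha\le n$, since the best single option is an $n$-approximation. For $U\subseteq E$, we write $A(U)$ for the output on the indicator vector of $U$. We take $A$ to be deterministic until Section~\ref{sec:ext}. A \emph{feasibility test} decides whether a given set lies in $\F$.

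\paragraph{Mechanism Design Basics.}
Bidder $i$ knows the values $(v_e)_{e\in E_i}$ and submits bids $b_i=(b_e)_{e\in E_i}$. A mechanism maps the bids to a feasible set and to payments. Utility is value minus payment, and welfare is the total value of the chosen set. A randomized mechanism is \emph{truthful in expectation} if bidding truthfully maximizes expected utility against all bids of the others. It is \emph{universally truthful} if this holds for every fixed outcome of its coins. Its ratio is at most $\beta$ if truthful bids always give expected welfare at least $\OPT(v)/\beta$.

\paragraph{Price of Anarchy.}
In a \emph{pay-your-bid} mechanism, the winner of option $e$ pays $b_e$ and the losers pay nothing. In a Bayes-Nash equilibrium the values are drawn from a joint distribution, and every bidder maximizes her expected utility given her information. The \emph{Price of Anarchy} is the worst ratio of the expected optimum to the expected equilibrium welfare. We take the worst case over all equilibria and all distributions, including correlated ones.

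\paragraph{Menu Mechanisms.}
An \emph{offer} $(M,p)$ consists of a set $M$ of options and a price $p\ge0$. Order bidder $i$'s options by decreasing bid, breaking ties by a fixed order on $E$. Her \emph{choice} from the offer is her first option $e\in M$, provided that $b_e\ge p$ and $b_e>0$. Otherwise she has no choice.

A \emph{menu mechanism} has the following property. For every $i$ and $b_{-i}$ there is a distribution over offers such that, for every $b_i$, bidder $i$'s allocation and payment are distributed as if she bought her choice from a random offer at its price. Menu mechanisms are truthful in expectation, and a truthful bidder never has negative utility. A mixture of menu mechanisms is again a menu mechanism.

\paragraph{Scouting.}
Our mechanisms start with the same step. Every bidder independently becomes a \emph{scout} with probability $1/2$. Run $A$ on the scouts' bids, with all other bids set to zero. Sort the options in the output so that their bids are $b_{(1)}\ge b_{(2)}\ge\cdots$, and let $\sigma$ be the smallest index that maximizes $\sigma b_{(\sigma)}$. The step returns the set $S$ of the first $\sigma$ options and the price $p=b_{(\sigma)}$. If the output is empty, it returns $S=\emptyset$ and $\sigma=p=0$. Throughout, let
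\[
B=\frac{\OPT(v)}{2\alpha(1+\ln n)}.
\]

To handle instances that are dominated by one bidder we use the \emph{single-winner auction}. It draws scouts in the same way. Its price is $q$ times the highest bid of a scout (zero if there is none), with $q$ uniform in $\{1,2\}$. It offers all options at this price to the other bidders in turn, and stops after the first sale. This is a universally truthful menu mechanism.

\begin{lemma}\label{lem:scout}
Under truthful bids, scouting gives $\sigma p\ge B$ with probability at least $1/2$, and the single-winner auction has expected welfare at least $\vmax/16$.
\end{lemma}
\begin{proof}
By symmetry, the scouts hold at least half of the value of a fixed optimal set with probability at least $1/2$. In that case
$\OPT(v)/(2\alpha)\le\sum_j b_{(j)}\le\sum_{j\le n}\sigma p/j\le \sigma p(1+\ln n)$.

For the second claim, number the bidders so that their highest values are $w_1\ge w_2\ge\cdots$, and assume $w_1>0$. With probability $1/4$, bidder $2$ is a scout and bidder $1$ is not. If $w_2\ge w_1/2$, then $q=1$ leads to a sale of value at least $w_1/2$. Otherwise, with $q=2$ only bidder $1$ has a choice, and the welfare is $w_1$.
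\end{proof}

\section{Reserve-and-Release}\label{sec:main}

In this section we prove the main result.

\begin{theorem}[Main Result]\label{thm:main}
For every packing problem and every $\alpha$-approximation algorithm $A$ there is a universally truthful menu mechanism with ratio $O(\alpha\log^2m\log n)$. It runs in polynomial time, with at most one call to $A$ and at most $m$ feasibility tests.
\end{theorem}

With probability $1/2$ the mechanism runs the single-winner auction. Otherwise it runs the following procedure, in which $\Add(X)=\{e\in E: X\cup\{e\}\in\F\}$.

\begin{enumerate}
\item Obtain $S$, $\sigma$ and $p$ by scouting. Let $t=\lfloor\sigma/(24\ell)\rfloor$. If $t=0$, sell nothing.
\item Draw $z_1,\dots,z_t$ independently and uniformly from $S$. Let $Z_s=\{z_{s+1},\dots,z_t\}$ for $0\le s\le t$.
\item Every bidder $i$ has an independent uniform number $\theta_i\in(0,1]$. If she is not a scout, she is a \emph{buyer} in slot $\lceil t\theta_i\rceil$.
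\item Start with $Y=\emptyset$. For $s=1,\dots,t$, approach the buyers of slot $s$ in order of $\theta_i$. Make each of them the offer $(\Add(Y\cup Z_s),p)$, and add her choice, if any, to $Y$.
\item Allocate $Y$ and charge every winner $p$.
\end{enumerate}

The set $Z_0\subseteq S$ is feasible. Passing from $Z_{s-1}$ to $Z_s$ keeps $Y\cup Z_s$ feasible, and so does every sale. Hence the output is feasible. Now fix all coins, where $z_s$ is generated from a uniform number that specifies its position in $S$. A scout gets nothing and pays nothing. A buyer gets her choice from an offer that does not depend on her bid. So this is a universally truthful menu mechanism. Each option is tested at most once.

It remains to bound the welfare under truthful bids. We will show that the procedure is likely to sell at least
\[
y=\left\lfloor\frac{t}{12\ell}\right\rfloor=\left\lfloor\frac{\sigma}{288\ell^2}\right\rfloor
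\]
options. If it does not, most slots pass without a sale. In such a slot, either most of $S$ is blocked, or much of $S$ is available and no interested buyer arrives. We show that neither can happen often.

The buyers' choices depend on the reservations in ways that we do not control, so we take a union bound over them. For $y\ge1$, a \emph{history} is a set of fewer than $y$ pairs in $E\times\{1,\dots,t\}$, recording which options are sold in which slots. As $t\le m$, the number of histories is at most
\begin{equation}\label{eq:hist}
\sum_{j<y}(mt)^j\le(mt)^y\le 2^{2\ell y}\le 2^{t/6}.
\end{equation}
Fix a history and a sequence $z_1,\dots,z_t$. Let $Y_s$ be the set of options that the history sells before slot $s$, and let $X_s=Y_s\cup Z_s$. A slot is \emph{idle} if the history sells nothing in it. At least $t-y\ge2t/3$ slots are idle. An idle slot $s$ is \emph{narrow} if $|S\cap\Add(X_s)|<\sigma/2$, and \emph{wide} otherwise.

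\begin{lemma}\label{lem:narrow}
Fix the scouts, and suppose that $y\ge1$. The probability that fewer than $y$ options are sold and at least $t/3$ slots are narrow is at most $1/4$.
\end{lemma}
\begin{proof}
In an actual run, $Y_s\cup Z_{s-1}=X_s\cup\{z_s\}$ is feasible. That is,
\begin{equation}\label{eq:fits}
z_s\in\Add(X_s)\qquad\text{for all }s.
\end{equation}
Now fix any history and reveal the reservations in the order $z_t,z_{t-1},\dots,z_1$. Just before $z_s$ is revealed, the set $X_s$ is known, and so it is known whether $s$ is narrow. If it is, then $z_s\in\Add(X_s)$ has conditional probability less than $1/2$. Hence the probability that at least $t/3$ slots are narrow and \eqref{eq:fits} holds is at most $2^{-t/3}$. By \eqref{eq:hist}, the probability that this happens for some history is at most $2^{-t/6}$. This is at most $1/4$, because $y\ge1$ implies $t\ge12$.
\end{proof}

In a wide slot, many scouts would be willing to buy. We would like to conclude that many buyers would be willing too. The difficulty is that $S$ was computed from the scouts and may be tailored to them. The offers, however, depend on $S$ only through the price and the few reservations.

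\begin{lemma}\label{lem:wide}
The probability that $y\ge1$, fewer than $y$ options are sold and at least $t/3$ slots are wide is less than $1/1000$.
\end{lemma}
\begin{proof}
Fix an integer $\sigma\ge288\ell^2$, which determines $t$ and $y$. A \emph{record} for $\sigma$ consists of a positive price $p\in\{v_e:e\in E\}$, a sequence in $E^t$ and a history. By \eqref{eq:hist} and $t\ge12$, the number of records is at most
\[
m^{t+1}2^{t/6}\le 2^{5\ell t/4}\le\exp(\ell t)\le\exp(\sigma/24).
\]

A record determines the sets $X_s$. Let $G_s$ be the set of all bidders who own an option $e\in\Add(X_s)$ with $v_e\ge p$. Let $I$ be the set of idle slots $s$ with $|G_s|\ge\sigma/2$. These sets depend only on the record and not on any coins. Call the record \emph{missed} if $|I|\ge t/3$ and, for every $s\in I$, no member of $G_s$ is a buyer in slot $s$. Here slots are computed with the value of $t$ that belongs to the fixed $\sigma$.

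Suppose $|I|\ge t/3$, and let $a_i$ be the number of $s\in I$ with $i\in G_s$. Then $\sum_i a_i\ge(t/3)(\sigma/2)$. Bidder $i$ is a buyer in one of these $a_i$ slots with probability $a_i/(2t)$, independently of the other bidders. So the record is missed with probability
\[
\prod_i\Bigl(1-\frac{a_i}{2t}\Bigr)\le\exp(-\sigma/12).
\]
Summing over all records and all $\sigma$, some record is missed with probability at most $\sum_{\sigma\ge288}\exp(-\sigma/24)<1/1000$.

Finally, consider a run as in the statement, together with its own record. The options in $S$ have value at least $p$ and belong to distinct bidders, so every wide slot lies in $I$. Throughout an idle slot $s$ the offer is $(\Add(X_s),p)$, and any buyer from $G_s$ in that slot would have bought. Hence the record is missed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If fewer than $y$ options are sold, then $y\ge1$, and at least $t/3$ slots are narrow or at least $t/3$ slots are wide. By Lemmas~\ref{lem:scout}, \ref{lem:narrow} and~\ref{lem:wide}, we therefore have both $\sigma p\ge B$ and $|Y|\ge y$ with probability at least $\frac12\cdot\frac34-\frac1{1000}>\frac13$. In this event the welfare is at least
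\[
py\ge\frac{\sigma p}{288\ell^2}-p\ge\frac{B}{288\ell^2}-\vmax.
\]
Including the single-winner auction, the expected welfare is at least
\[
\frac16\max\Bigl\{\frac{B}{288\ell^2}-\vmax,\,0\Bigr\}+\frac{\vmax}{32}
\;\ge\;\frac{1}{32}\cdot\frac{B}{288\ell^2}
\;=\;\Omega\Bigl(\frac{\OPT(v)}{\alpha\log^2m\log n}\Bigr).\qedhere
\]
\end{proof}

\section{Unknown Feasibility Constraints}\label{sec:blind}

We now remove the feasibility test. The mechanism will allocate only single options and subsets of sets returned by $A$.

\begin{theorem}\label{thm:blind}
For every packing problem there is a menu mechanism with ratio $O(\alpha^2\log^4m\log n)$ that runs in polynomial time, given only the sets $E_i$, the number $\alpha$ and oracle access to an $\alpha$-approximation algorithm $A$.
\end{theorem}

In place of a feasibility test we ask whether $A$ finds room for an option. Let $C=\lceil32\alpha\ell\rceil$. The \emph{cover} of $U\subseteq E$ is the sequence of disjoint feasible sets
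\[
U_c=A\bigl(U\setminus(U_1\cup\dots\cup U_{c-1})\bigr),\qquad c=1,\dots,C.
\]
An option is \emph{covered in $U$} if it belongs to one of these sets.

Withdrawing an option from a bidder's offer moves her demand to other options, which $A$ has not yet seen. We therefore never withdraw options. Each option is first made available with a very small probability. This probability roughly doubles in every round, for as long as $A$ finds room for the option.

\paragraph{The Experiment.}
Every bidder independently receives a role. She is a scout with probability $1/2$ and an \emph{observer} with probability $1/4$. For each $r\in\{0,\dots,\ell-1\}$, she is a \emph{tester of round $r$} with probability $\rho=1/(4\ell)$. Every option $e$ independently receives a \emph{level} $h_e\in\{0,\dots,\ell\}$, with
\[
\Pr[h_e=r]=\pi_r=\frac{2^r}{2^{\ell+1}-1}.
\]
Note that $\pi_{r+1}=2\pi_r$ and $\pi_0\le1/m$.

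Obtain $S$, $\sigma$ and $p$ from the scouts as before, and now let $t=\lfloor\sigma/(192\ell^2)\rfloor$. Draw $\ell$ independent uniform orderings of $E$, one per round. Let $Z_r$ consist of the first $t$ options of $S$ in the ordering of round $r$. For $r=0,1,\dots$ define in turn
\begin{align*}
M_r&=\{e: h_e\le r\text{ and } e\in T_j\text{ for all }j<h_e\} &&(r\le\ell),\\
P_r&=\text{the set of choices of the testers of round $r$ from }(M_r,p) &&(r<\ell),\\
T_r&=\{e\in E: e\text{ is covered in }Z_r\cup P_r\cup\{e\}\} &&(r<\ell).
\end{align*}
The sets $M_r$ increase with $r$. Let $M=M_\ell$.

A superscript $(i)$ refers to the experiment with the same coins in which bidder $i$'s role is changed to observer. That experiment depends neither on her bid nor on her actual role. For $e\in E_i$, let $Q_e$ be the event that $b_e>0$, $b_e\ge p^{(i)}$, and $M^{(i)}$ contains no option that precedes $e$ in bidder $i$'s order. Thus $e$ is her choice from $(M^{(i)},p^{(i)})$ if and only if $Q_e$ holds and $e\in M^{(i)}$.

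\paragraph{The Mechanism.}
With probability $1/2$, run the single-winner auction. Otherwise, carry out the experiment and its $n$ variants, let $\gamma=\rho/(2\ell C)$, and run the \emph{lottery}, which takes one of the following two steps with equal probability.
\begin{enumerate}
\item[(a)] Draw $r\in\{0,\dots,\ell-1\}$ and $c\in\{1,\dots,C\}$ uniformly. Take the $c$-th set in the cover of $Z_r\cup P_r$. Sell, at price $p$, every option $e$ in this set for which $e\in P_r$, $h_e=r$ and $Q_e$ holds.
\item[(b)] Select at most one option, each with probability $\gamma\pi_0$. If $e\in E_i$ is selected and $Q_e$ holds, sell it at price $p^{(i)}$.
\end{enumerate}
The output is feasible, and there are $O(nm\ell C)$ calls to $A$.

The choices from the $n$ offers $(M^{(i)},p^{(i)})$ need not be jointly feasible. As in~\cite{LS}, it is enough to realize them as the scaled-down marginals of a random feasible set. The next lemma shows that the lottery does this exactly.

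\begin{lemma}\label{lem:marginals}
The lottery is a menu mechanism. Bidder $i$'s offer is $(M^{(i)},p^{(i)})$ with probability $\gamma/2$, and empty otherwise.
\end{lemma}
\begin{proof}
Fix the bids, an option $e\in E_i$ and a price $q$. For $0\le r\le\ell$, let $D_r$ be the event that $p^{(i)}=q$, that $Q_e$ holds, and that $e\in T^{(i)}_j$ for all $j<r$. The levels of an observer's options affect neither the price nor the sets $P_j$ and $T_j$. So $D_r$ is independent of $h_e$ and of bidder $i$'s role. The offer $(M^{(i)},p^{(i)})$ therefore results in a sale of $e$ at price $q$ with probability
\begin{equation}\label{eq:target}
\sum_{r=0}^{\ell}\pi_r\Pr[D_r].
\end{equation}

Suppose that $i$ is a tester of round $r$. Then the two experiments agree on $p$, $Z_r$, $T_0,\dots,T_{r-1}$ and $M_r$. Moreover, $P_r$ consists of $P_r^{(i)}$ and her own choice, if any. Suppose further that $h_e=r$ and that $Q_e$ holds. Since $M_r\subseteq M^{(i)}$, no option of $M_r$ precedes $e$ in her order. Hence $e\in P_r$ if and only if $e\in T^{(i)}_j$ for all $j<r$. In that case $Z_r\cup P_r=Z_r^{(i)}\cup P_r^{(i)}\cup\{e\}$, so $e$ is covered in this set if and only if $e\in T_r^{(i)}$.

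It follows that step (a), having drawn round $r$, sells $e$ at price $q$ exactly when $i$ is a tester of round $r$, $h_e=r$, $D_{r+1}$ holds, and $c$ is the index of the unique set that covers $e$. So step (a) makes this sale with probability
\[
\frac1{\ell C}\sum_{r=0}^{\ell-1}\rho\,\pi_r\Pr[D_{r+1}]=\gamma\sum_{r=1}^{\ell}\pi_r\Pr[D_r].
\]
Step (b) makes it with probability $\gamma\pi_0\Pr[D_0]$. The average of the two is $\gamma/2$ times \eqref{eq:target}.
\end{proof}

From now on bids are truthful. Define
\[
R=\sum_i\Ex{p^{(i)}\cdot\mathbf 1\bigl[i\text{ has a choice from }(M^{(i)},p^{(i)})\bigr]}.
\]
By Lemma~\ref{lem:marginals}, the lottery has expected revenue $\gamma R/2$, and at least this much welfare. We bound $R$ by contradiction. If $R$ is small, the testers choose few options. Then most of $S$ passes every round, which in turn makes $R$ large.

\begin{lemma}\label{lem:revenue}
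If $B\ge2000\,\ell\,\vmax>0$, then $R\ge B/(48\ell)$.
\end{lemma}
\begin{proof}
Let $N$ be the number of observers who have a choice from $(M,p)$. If $i$ is an observer, then $(M,p)=(M^{(i)},p^{(i)})$. If she is a tester of round $r$, then $p=p^{(i)}$ and $M_r\subseteq M^{(i)}$. Her role is independent of experiment $(i)$, so
\begin{equation}\label{eq:roles}
\Ex{pN}=R/4\qquad\text{and}\qquad\Ex{p\,|P_r|}\le\rho R\quad\text{for all }r<\ell.
\end{equation}

Suppose that $R<B/(48\ell)$. Let $\mathcal G$ be the event that $\sigma p\ge B$. It has probability at least $1/2$ by Lemma~\ref{lem:scout}. On $\mathcal G$ we have $\sigma\ge2000\ell$ and $t+1>B/(192\ell^2p)$. By \eqref{eq:roles},
\begin{equation}\label{eq:few}
\Ex{\mathbf 1_{\mathcal G}\,\frac{|P_r|}{t+1}}\le\frac{192\ell^2\rho R}{B}<1.
\end{equation}

We first show that most of $S$ is likely to lie in every $T_r$. Fix $r$, and condition on roles for which $\mathcal G$ holds, on the levels, and on $Z_0,\dots,Z_{r-1}$. This determines $S$, $t$ and $P_r$, while $Z_r$ remains uniform. Draw $e$ uniformly from $S\setminus Z_r$ and let $Z'=Z_r\cup\{e\}$. Given $Z'$, the option $e$ is uniform in $Z'$.

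Let $u$ be the number of options of $Z'$ that are not covered in $Z'\cup P_r$. They form a feasible set, and this set is contained in the input of each of the $C$ calls to $A$. So each call returns at least $u/\alpha$ options. The outputs are disjoint, which gives $Cu/\alpha\le t+1+|P_r|$. Under our conditioning, therefore,
\[
\Pr[e\notin T_r]\le\frac{\alpha}{C}\Bigl(1+\frac{|P_r|}{t+1}\Bigr).
\]
Let $\phi$ be the fraction of $S$ that lies outside some $T_r$. Counting all options of $Z_r$ as failures of round $r$ and using \eqref{eq:few}, we get
\[
\Ex{\mathbf 1_{\mathcal G}\,\phi}\le\ell\Bigl(\frac1{192\ell^2}+\frac{2\alpha}{C}\Bigr)\le\frac1{192}+\frac1{16}<\frac18.
\]
By Markov's inequality, with probability at least $1/4$ both $\mathcal G$ holds and $\phi\le1/2$. An option that lies in every $T_r$ belongs to $M$, whatever its level. So in this event at least $\sigma/2$ scouts have a choice from $(M,p)$.

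We next pass from scouts to observers. Condition only on the levels and on the testers and their rounds. Each remaining bidder is then independently an observer with probability $1/3$. The offer $(M,p)$ is a function of the tuple $(p,Z_0,\dots,Z_{\ell-1})$. For a fixed $\sigma\ge2000\ell$, the number of possible tuples is at most
\[
m^{1+\ell t}\le2^{\ell+\sigma/192}\le\exp(\sigma/96).
\]
Each tuple determines the set of non-testers who have a choice from the resulting offer. Suppose that this set has at least $\sigma/2$ members. By the Chernoff bound, it contains fewer than $\sigma/12$ observers with probability at most $\exp(-\sigma/48)$. Over all tuples and all $\sigma$, these probabilities sum to at most $\sum_{\sigma\ge2000}\exp(-\sigma/96)<1/20$.

So with probability at least $1/5$ we have $pN\ge p\sigma/12\ge B/12$. By \eqref{eq:roles} this gives $R\ge B/15$, a contradiction.
\end{proof}

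\begin{proof}[Proof of Theorem~\ref{thm:blind}]
The mechanism is a menu mechanism by Lemma~\ref{lem:marginals}. Assume $\vmax>0$. If $B<2000\ell\vmax$, the single-winner auction contributes welfare $\Omega(B/\ell)$. Otherwise, by Lemma~\ref{lem:revenue}, the lottery contributes at least
\[
\frac{\gamma R}{4}\ge\frac{1}{32\ell^2C}\cdot\frac{B}{48\ell}
=\Omega\Bigl(\frac{\OPT(v)}{\alpha^2\log^4m\log n}\Bigr).\qedhere
\]
\end{proof}

\section{Pay-Your-Bid Mechanisms}\label{sec:pyb}

We now turn to the payment rule of~\cite{LB,DKT}. Assume that all values lie in $\{0\}\cup[1,H]$ for a known $H\ge3$, and allow bids in $[0,H]$.

\begin{theorem}\label{thm:pyb}
Every menu mechanism with ratio $\beta$ can be converted, with one call, into a pay-your-bid mechanism with the following property. If no bidder uses a strictly dominated bid, the expected welfare is at least
\[
\frac{\OPT(v)}{16\beta(1+\ln H)}.
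\]
In particular, the Price of Anarchy is $O(\beta\log H)$.
\end{theorem}

By Theorems~\ref{thm:main} and~\ref{thm:blind} we can take $\beta=O(\alpha\log^2m\log n)$ with a feasibility test, and $\beta=O(\alpha^2\log^4m\log n)$ without one.

Let $\eta=1/\ln H$ and $\kappa=\eta/(1+\eta)=1/(1+\ln H)$. With probability $1/2$, the new mechanism selects the set that the menu mechanism allocates on the given bids. Otherwise it selects one option uniformly at random. It then keeps each selected option $e$ with probability $(b_e/H)^\eta$, and charges the winners their bids. The random discarding makes very low bids unattractive, even to a bidder who faces no competition.

\begin{lemma}\label{lem:dominated}
A bid $b_i$ is strictly dominated unless $\kappa v_e\le b_e\le v_e$ for all $e\in E_i$.
\end{lemma}
\begin{proof}
If $e$ is selected at bid $x$, its owner has expected utility $g_e(x)=(v_e-x)(x/H)^\eta$. The unique maximizer of $g_e$ is $\kappa v_e$. Let $b'_e$ be the point of $[\kappa v_e,v_e]$ that is closest to $b_e$.

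Fix $b_{-i}$. In both branches, the option selected for $i$ is distributed as her choice from a random offer that does not depend on her bid. We claim that $b'_i$ is at least as good as $b_i$ against every offer. The utility under $b'_i$ is never negative. So we may assume that under $b_i$ there is a choice $f$, and that $b_f\le v_f$. Then $b'_f\ge b_f$, so there is also a choice $e$ under $b'_i$.

If $e=f$, then $b'_f$ is either $b_f$ or the maximizer of $g_f$, and the claim holds. If $e\ne f$, then $e$ has overtaken $f$, so its bid was raised. This gives $\kappa v_e=b'_e\ge b'_f\ge\kappa v_f$. Hence $v_e\ge v_f$, and $g_e(b'_e)\ge g_e(b_f)\ge g_f(b_f)$.

Finally, if $b'_e\ne b_e$ for some $e$, then $g_e(b'_e)>g_e(b_e)$. The second branch selects $e$ with positive probability, so the improvement is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pyb}]
By Lemma~\ref{lem:dominated} we have $\kappa v\le b\le v$. In particular every positive bid is at least $\kappa$. A selected option with a positive bid is thus kept with probability at least
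\[
(\kappa/H)^\eta=\exp\Bigl(-1-\frac{\ln(1+\ln H)}{\ln H}\Bigr)\ge\exp(-2)>\frac18.
\]
The menu mechanism selects options whose expected total bid is at least $\OPT(b)/\beta\ge\kappa\OPT(v)/\beta$. It is used with probability $1/2$, and values are at least bids. This proves the welfare bound. In a Bayes-Nash equilibrium strictly dominated bids have probability zero, so the bound applies for every prior.
\end{proof}

For the same reason, the bound applies to correlated equilibria. We close the section by showing that no smoothness argument could have proved it. A mechanism is \emph{$(\lambda,\mu)$-smooth}~\cite{ST} if there are randomized deviations $b'_i$, depending only on $v$ and $b_i$, with the following property. For all $v$ and $b$, the expected utilities of the unilateral deviations sum to at least $\lambda\OPT(v)$ minus $\mu$ times the expected revenue at $b$. The resulting bound on the Price of Anarchy is $\max\{1,\mu\}/\lambda$.

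\begin{proposition}\label{prop:smooth}
There is an exactly solvable packing problem with $m=n$ and values in $\{0,1\}$ for which every $(\lambda,\mu)$-smooth pay-your-bid mechanism has $\max\{1,\mu\}/\lambda\ge\sqrt n/2$.
\end{proposition}
\begin{proof}
Take $k$ teams of $k$ bidders, each with one option. A set is feasible if it lies within one team. Let $v^j$ give value $1$ to team $j$ and value $0$ to everyone else. For a member $i$ of team $j$, let $d_i$ be her deviation for $v^j$ and $b_i=0$. We may assume $d_i\le1$, since replacing a higher bid by $0$ does not lower her utility.

Form a random bid profile in which one uniformly chosen member $i$ of each team bids $d_i$ and all others bid $0$. At most one team is served. So there is a team $j$ whose chosen member is served with probability at most $1/k$. Set the bids of team $j$ to zero, apply smoothness with values $v^j$, and take expectations. The deviations of team $j$ have total utility at most $k\cdot(1/k)=1$, and all other deviations have utility at most $0$. The revenue is at most $1$. Hence $1\ge\lambda k-\mu$, and the claim follows.
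\end{proof}

For the same problem, Theorems~\ref{thm:main} and~\ref{thm:pyb} give a Price of Anarchy of $O(\log^3n)$.

\section{Extensions}\label{sec:ext}

\paragraph{Private Bundles.}
Theorem~\ref{thm:main} does not need the options to be public. Consider a combinatorial auction with any feasibility constraint that is preserved when bundles shrink. Each valuation is an XOR of at most $K$ private bundles, for a known $K$. That is, a set is worth the largest value of a listed bundle that it contains. We ignore listed bundles that are infeasible on their own.

Offer each buyer all bundles that can be added to $Y\cup Z_s$. This offer does not depend on her report, and one of her listed bundles is a best purchase whenever she wants to buy. So only listed bundles have to be tested. Under truthful bids the analysis involves at most $nK$ options, and running the mechanism with $m=nK$ gives the ratio $O(\alpha\log^2(nK)\log n)$. Moreover, $A$ is only run on the unmodified bids of a subset of the bidders. Its guarantee is therefore needed only for the class of valuations at hand, with some bidders absent.

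\paragraph{Randomized Algorithms.}
Suppose that $A$ is an $\alpha$-approximation in expectation. Its value never exceeds the optimum, so one run is a $2\alpha$-approximation with probability at least $1/(2\alpha)$. Replace $A$ by the best of $O(\alpha m)$ runs, and fix their coins in advance. For given bids, our mechanisms can query at most $2^n+2^m$ different inputs. With probability at least $1/2$, the fixed algorithm is a $2\alpha$-approximation on all of them. The incentive arguments never use the approximation guarantee. Hence all three theorems continue to hold, with $O(\alpha m)$ times as many calls.

\paragraph{Online Arrivals.}
Suppose that the bidders arrive at independent uniform times in $[0,1]$. Let the scouts be those who arrive in the first half, and divide the second half into $t$ equal slots. The mechanism of Theorem~\ref{thm:main} then decides on each bidder when she arrives. Given a feasibility test, any offline $\alpha$-approximation algorithm thus yields a polynomial-time $O(\alpha\log^2m\log n)$-competitive secretary algorithm.

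\section{Discussion}

We have shown that in packing problems with explicit bids, truthfulness costs at most a polylogarithmic factor over the best approximation algorithm, provided that feasibility can be tested. For polynomially bounded values, the same is true of charging winners their bids. Even without a feasibility test, every polylogarithmic approximation has a truthful polylogarithmic counterpart.

We have not shown that any of these losses is necessary, and we have not optimized the constants. The main open question is whether a polynomial-time truthful reduction can achieve the ratio $O(\alpha)$. Such a reduction could not work online, since the downward-closed secretary problem has no constant-competitive algorithm (see~\cite{Rub}). It is also open whether the factor $\alpha^2$ in Theorem~\ref{thm:blind} can be replaced by $\alpha$. Finally, Theorem~\ref{thm:pyb} says nothing about coarse correlated equilibria, which may use dominated bids. By Proposition~\ref{prop:smooth}, a general pay-your-bid reduction for these equilibria would need an argument other than smoothness.

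\begin{thebibliography}{99}\small
\bibitem{BLP} M.~Babaioff, R.~Lavi, E.~Pavlov. Single-value combinatorial auctions and algorithmic implementation in undominated strategies. \emph{J.~ACM}, 2009.
\bibitem{BBHM} M.-F.~Balcan, A.~Blum, J.~Hartline, Y.~Mansour. Reducing mechanism design to algorithm design via machine learning. \emph{J.~Comput.\ Syst.\ Sci.}, 2008.
\bibitem{BH} X.~Bei, Z.~Huang. Bayesian incentive compatibility via fractional assignments. \emph{SODA}, 2011.
\bibitem{BKV} P.~Briest, P.~Krysta, B.~V\"ocking. Approximation techniques for utilitarian mechanism design. \emph{STOC}, 2005.
\bibitem{CIL} S.~Chawla, N.~Immorlica, B.~Lucier. On the limits of black-box reductions in mechanism design. \emph{STOC}, 2012. arXiv:1109.2067.
\bibitem{Dob} S.~Dobzinski. An impossibility result for truthful combinatorial auctions with submodular valuations. \emph{STOC}, 2011.
\bibitem{DNS} S.~Dobzinski, N.~Nisan, M.~Schapira. Truthful randomized mechanisms for combinatorial auctions. \emph{STOC}, 2006.
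\bibitem{DHKN} S.~Dughmi, J.~Hartline, R.~Kleinberg, R.~Niazadeh. Bernoulli factories and black-box reductions in mechanism design. \emph{STOC}, 2017.
\bibitem{DR} S.~Dughmi, T.~Roughgarden. Black-box randomized reductions in algorithmic mechanism design. \emph{SIAM J.~Comput.}, 2014.
\bibitem{DRY} S.~Dughmi, T.~Roughgarden, Q.~Yan. From convex optimization to randomized mechanisms: toward optimal combinatorial auctions. \emph{STOC}, 2011.
\bibitem{DV} S.~Dughmi, J.~Vondr\'ak. Limitations of randomized mechanisms for combinatorial auctions. \emph{FOCS}, 2011.
\bibitem{DK} P.~D\"utting, T.~Kesselheim. Algorithms against anarchy: understanding non-truthful mechanisms. \emph{EC}, 2015.
\bibitem{DKT} P.~D\"utting, T.~Kesselheim, \'E.~Tardos. Algorithms as mechanisms: the price of anarchy of relax-and-round. \emph{EC}, 2015; \emph{Math.\ Oper.\ Res.}, 2021. arXiv:1511.09208.
\bibitem{GLT} E.~Gergatsouli, B.~Lucier, C.~Tzamos. The complexity of black-box mechanism design with priors. \emph{EC}, 2019.
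\bibitem{HKM} J.~Hartline, R.~Kleinberg, A.~Malekian. Bayesian incentive compatibility via matchings. \emph{SODA}, 2011.
\bibitem{HL} J.~Hartline, B.~Lucier. Bayesian algorithmic mechanism design. \emph{STOC}, 2010.
\bibitem{HWZ} Z.~Huang, L.~Wang, Y.~Zhou. Black-box reductions in mechanism design. \emph{APPROX}, 2011.
\bibitem{LS} R.~Lavi, C.~Swamy. Truthful and near-optimal mechanism design via linear programming. \emph{J.~ACM}, 2011.
\bibitem{LW} N.~Littlestone, M.~Warmuth. Relating data compression and learnability. Manuscript, 1986.
\bibitem{LB} B.~Lucier, A.~Borodin. Price of anarchy for greedy auctions. \emph{SODA}, 2010.
\bibitem{PSS} C.~Papadimitriou, M.~Schapira, Y.~Singer. On the hardness of being truthful. \emph{FOCS}, 2008.
\bibitem{PS} R.~Pass, K.~Seth. On the impossibility of black-box transformations in mechanism design. \emph{SAGT}, 2014.
\bibitem{Rub} A.~Rubinstein. Beyond matroids: secretary problem and prophet inequality with general constraints. \emph{STOC}, 2016. arXiv:1604.00357.
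\bibitem{Suk} W.~Suksompong. On black-box transformations in downward-closed environments. arXiv:1707.00230, 2017.
\bibitem{ST} V.~Syrgkanis, \'E.~Tardos. Composable and efficient mechanisms. \emph{STOC}, 2013.
\bibitem{Zha} H.~Zhang. Tight bounds for downward-closed prophet and secretary problems. arXiv:2611.16880, 2026.
\end{thebibliography}

\end{document}
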